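\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\mS}{\mathfrak S}
\newcommand{\mA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfs}{\mathsf s}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Asymptotic expansion of Skorohod integrals\\ to arbitrary order in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
The law of a perturbed Skorohod integral $Z_n$ with a mixed normal limit is expanded to any order in weighted total variation, alone or jointly with a reference variable. The random symbols of all orders come from one explicit generating function. No condition is placed on the Malliavin covariance of $Z_n$. Without a reference variable, the error is controlled by derivatives in the direction of the integrand only, through an inequality whose constant is independent of the dimension. If the inverse of the limit variance is in $L^q$, the expansion of order $m$ has error $O(r_n^{m+1})$ for $q>3(m+1)/2$, and $O(r_n^{2q/3-\eta})$ for every $\eta>0$ otherwise. Both exponents are optimal. At first order we recover the theorem of Nualart and Yoshida under weaker hypotheses. The conditions are verified at every order for the weighted quadratic variation of a fractional Brownian motion with Hurst index in $(1/4,3/4)$.

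\section{Introduction}

Statistics computed from high frequency observations on a fixed time interval often converge to a normal law with a random variance. Corrections to such a limit cannot be read off from cumulants, because the variance interacts with the fluctuation that it scales. Yoshida \cite{Y13} described the first correction for continuous martingales by means of random symbols, and Podolskij and Yoshida \cite{PY} applied this to power variations.

Outside the martingale setting, Nourdin and Nualart \cite{NN} proved stable limit theorems for Skorohod integrals, and Nourdin, Nualart and Peccati \cite{NNP} made them quantitative by interpolation. Pratelli and Rigo \cite{PR} gave total variation bounds for certain quadratic functionals. Nualart and Yoshida \cite{NY} carried the interpolation one step further, in the frequency domain. Their main theorem \cite[Section 7]{NY} concerns a perturbation $Z_n$ of a $d$-dimensional integral $M_n=\delta(u_n)$ and a $d_1$-dimensional reference variable $X_n$. It expands $E[f(Z_n,X_n)]$ with one correction term of size $r_n$ and error $o(r_n)$, uniformly over measurable $f$ of polynomial growth. It requires $d+d_1+9$ Malliavin derivatives of $u_n$, all negative moments of the limit variance, and a local non-degeneracy of a Malliavin matrix involving $M_n$. This theorem is the basis of the expansions of Yoshida \cite{Y21}, Yamagishi and Yoshida \cite{YY} and Yamagishi \cite{Ya}, where the hypotheses are checked in specific models. As far as we know, the theory for mixed normal limits has not gone beyond the first correction.

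More is known when the limit is Gaussian. Tudor and Yoshida \cite{TY} expanded the laws of Wiener functionals to any order, and observed that non-degeneracy of the asymptotic variance suffices there. Expansions of any order in total variation were obtained by Mansanarez, Poly and Swan \cite{MPS} for scalar variables in a Wiener chaos, and by Mansanarez \cite{M} for finite sums of chaoses. Celli \cite{C} treated conditionally Gaussian vectors. All these expansions are taken around a fixed Gaussian law. Iterated derivatives in the direction of the integrand were used for normal approximation in total variation by Nualart and Zhou \cite{NZ}.

The purpose of this paper is to treat every order for a mixed normal limit, and to determine how much non-degeneracy is needed. Theorem \ref{thm:bound} is a non-asymptotic inequality with a dimension-free constant. Theorem \ref{thm:main} deduces the expansion of $Z_n$ for an arbitrary, possibly degenerate, limit variance, and Theorem \ref{thm:sharp} shows that its rate is optimal. In particular, the critical number of negative moments for a first-order expansion is $3/2$. Theorem \ref{thm:joint} is the joint expansion with a reference variable. Its first-order case, Corollary \ref{cor:first}, contains the main theorem of \cite{NY} and uses four derivatives of $u_n$ in every dimension.

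We keep the interpolation of \cite{NNP,NY} and the random symbols of \cite{Y13}, with one change. The Gaussian part of the interpolation is given the covariance generated by $Z_n$ itself, and not the limit covariance. The resulting recursion can be solved in closed form. Moreover, its remainder vanishes at the end of the interpolation fast enough for every derivative of the test function to be moved onto the Gaussian density. That last operation is a standard one in Stein's method; see G\"otze \cite{G}. It replaces the Malliavin integration by parts with respect to $M_n$.

Two limitations should be mentioned. Like the cumulants in a classical Edgeworth series, our symbols depend on $n$. We pass to a limit symbol at first order, whereas at higher orders this step needs information on the model. Also, we do not decide whether the loss $\eta$ in the degenerate case can be removed.

Section \ref{sec:int} derives the interpolation formula, and Section \ref{sec:bound} estimates its remainder. Section \ref{sec:main} gives the expansion of $Z_n$ and its optimality. Reference variables and the comparison with \cite{NY} occupy Section \ref{sec:joint}. Section \ref{sec:fbm} deals with the fractional Brownian motion.

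\section{Interpolation formula of arbitrary order}\label{sec:int}
\subsection{Derivatives along the integrand}

Let $\mathbb W$ be an isonormal Gaussian process on a real separable Hilbert space $\HH$, generating the $\sigma$-field $\mathcal F$. We use the notation $D$, $\delta$, $\bbD^{k,p}$ and $\|\cdot\|_{k,p}$ of \cite{Nu}, and put $\bbD^{k,\infty}=\bigcap_p\bbD^{k,p}$ and $L^{\infty-}=\bigcap_pL^p$. Recall from \cite[Chapter 1]{Nu} that $\delta$ is continuous from $\bbD^{k+1,p}(\HH)$ to $\bbD^{k,p}$ for $p>1$, also for Hilbert-valued functionals, and that $DF=0$ a.s.\ on $\{F=0\}$. The Euclidean norm of a tensor is $|\cdot|$, and square brackets denote its multilinear action.

Let $u=(u^1,\dots,u^d)$ with $u^i\in\mathrm{Dom}\,\delta$, and suppose that $|u^i|_\HH$ and $M^i=\delta(u^i)$ belong to $L^{\infty-}$. For $F\in\bbD^{1,\infty}$ set $\nabla_iF=\langle DF,u^i\rangle_\HH$. Then
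\begin{equation}\label{dual}
E[M^iF]=E[\nabla_iF].
\end{equation}
Applied to products, this shows that $\nabla=(\nabla_1,\dots,\nabla_d)$ is closable in $L^{\infty-}$. We denote the domain of the closure by $\bbD^1_u$, and set $\bbD^{k+1}_u=\{F\in\bbD^1_u:\nabla F\in\bbD^k_u\}$. By approximation, (\ref{dual}) holds on $\bbD^1_u$, and so does the chain rule for smooth functions with derivatives of polynomial growth. We write $\nabla^jF$ for the tensor $(\nabla_{i_1}\cdots\nabla_{i_j}F)$, and $\nabla_\sft=\sum_i\sft_i\nabla_i$.

Consider
\[
Z=M+W,
\]
where $W$ is a random vector in $\bbR^d$, together with a reference variable $X$ in $\bbR^{d_1}$. The value $d_1=0$ means that $X$ is absent. Let $Q$ and $V$ be the symmetric parts of the matrices $(\nabla_iM^j)$ and $(\nabla_iW^j)$, and let
\[
\Gamma=Q+2V,\qquad \Gamma'=Q+V .
\]

A random symbol is a polynomial $\varsigma(\sft,\sfs)$ in $d+d_1$ variables with integrable random coefficients. Let $\zeta\sim N(0,I_d)$ be independent of $\mathcal F$. For a random vector $Y$ and a random symmetric matrix $C$ that is nonnegative on $\{\varsigma\neq0\}$, define a tempered distribution by
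\[
\nu[\varsigma;Y,C,X](f)=E\big[\varsigma(\partial_z,\partial_x)f(Y+C^{1/2}\zeta,X)\big].
\]
Its Fourier transform is $E[\varsigma(\sft,\sfs)\exp(Y[\sft]+\frac12C[\sft^{\otimes2}]+X[\sfs])]$, where $\sft={\rm i}\mathsf z$, $\sfs={\rm i}\mathsf x$ and $(\mathsf z,\mathsf x)\in\bbR^{d+d_1}$. For a distribution $\mu$ and $\gamma\ge0$, put
\[
\tv{\mu}_\gamma=\sup\big\{|\mu(f)|:\ f\in C_c^\infty,\ |f(y)|\le(1+|y|)^\gamma\big\}.
\]
If this is finite, then $\mu$ is a signed measure and $\tv{\mu}_\gamma=\int(1+|y|)^\gamma|\mu|(dy)$. The supremum may then be taken over all measurable $f$ with the same bound. We write $\cL(Z,X)$ for the law of $(Z,X)$, and $\cL_\psi(Z,X)$ for the measure $f\mapsto E[\psi f(Z,X)]$.

\subsection{Interpolation and expansion}

Fix an integer $m\ge0$, and suppose that $M,W\in\bbD_u^{m+2}$ and $X,\psi\in\bbD_u^{m+1}$. The scalar functional $\psi$ serves as a truncation. Set $\Omega_\psi=\bigcup_{j=0}^{m+1}\{\nabla^j\psi\ne0\}$. For $\theta\in[0,1]$, let
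\begin{equation}\label{Ctheta}
C_\theta=(1-\theta^2)Q+2(1-\theta)V=(1-\theta)^2\Gamma+2\theta(1-\theta)\Gamma',
\end{equation}
and for $0\le j\le m+1$, let
\begin{equation}\label{K}
K_j(\theta)=\frac{(1-\theta)^{j+1}(j+1+\theta)}{(j+2)!}\nabla_\sft^jQ[\sft^{\otimes2}]
+\frac{(1-\theta)^{j+1}}{(j+1)!}\nabla_\sft^jV[\sft^{\otimes2}]
+\frac{(1-\theta)^j}{j!}\nabla_\sft^jX[\sfs].
\end{equation}
Thus $K_0(\theta)=\frac12C_\theta[\sft^{\otimes2}]+X[\sfs]$, and differentiation gives
\begin{equation}\label{Krec}
\partial_\theta K_{j+1}(\theta)=-\nabla_\sft K_j(\theta).
\end{equation}
Define the symbols $A_k(\theta)$, $0\le k\le m+1$, by the following identity of formal series in $h$, taken modulo $h^{m+2}$:
\begin{equation}\label{gen}
\sum_{k\ge0}h^kA_k(\theta)=\bigg(\sum_{j\ge0}\frac{h^j(1-\theta)^j}{j!}\nabla_\sft^j\psi\bigg)\exp\bigg(\sum_{j\ge1}h^jK_j(\theta)\bigg).
\end{equation}

\begin{prop}\label{prop:int}
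If $\Gamma\ge0$ and $\Gamma'\ge0$ on $\Omega_\psi$, then
\[
\cL_\psi(Z,X)=\sum_{k=0}^m\nu[A_k(0);W,\Gamma,X]-\int_0^1\nu[\partial_\theta A_{m+1}(\theta);W+\theta M,C_\theta,X]\,d\theta .
\]
\end{prop}
\begin{proof}
Fix purely imaginary $\sft$ and $\sfs$, and put $\ell_\theta=(W+\theta M)[\sft]+K_0(\theta)$. Then
\[
\partial_\theta\ell_\theta=M[\sft]-(\theta Q+V)[\sft^{\otimes2}],\qquad
\nabla_\sft\ell_\theta=(\theta Q+V)[\sft^{\otimes2}]+\nabla_\sft K_0(\theta).
\]
Let $F\in\bbD^1_u$ be such that $F$ and $\nabla F$ vanish outside $\Omega_\psi$. On $\Omega_\psi$ we have $\mathrm{Re}\,\ell_\theta\le0$ by (\ref{Ctheta}). In the product $Fe^{\ell_\theta}$ we may therefore replace the exponential by a function with bounded derivatives that agrees with it on $\{\mathrm{Re}\,\ell\le1\}$. Hence $Fe^{\ell_\theta}\in\bbD^1_u$, and (\ref{dual}) gives
\begin{equation}\label{step}
\partial_\theta E[Fe^{\ell_\theta}]=E\big[\big(\nabla_\sft F+F\nabla_\sft K_0(\theta)\big)e^{\ell_\theta}\big].
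\end{equation}
The $\theta$-derivative of the first factor in (\ref{gen}) is $-h\nabla_\sft$ applied to that factor. By (\ref{Krec}), the $\theta$-derivative of the exponent is $-h\nabla_\sft$ applied to the exponent, minus $h\nabla_\sft K_0(\theta)$. Comparing coefficients, we find
\[
A_0=\psi,\qquad \partial_\theta A_{k+1}=-\nabla_\sft A_k-A_k\nabla_\sft K_0,\qquad A_{k+1}(1)=0\qquad(0\le k\le m).
\]
For $k\le m$, $A_k$ is a polynomial in $\theta$ to whose coefficients (\ref{step}) applies. The sum over $k$ telescopes, so that
\[
\partial_\theta\sum_{k=0}^mE[A_k(\theta)e^{\ell_\theta}]=-E[\partial_\theta A_{m+1}(\theta)e^{\ell_\theta}].
\]
Integration over $[0,1]$ yields the Fourier transform of the assertion.
\end{proof}

We record the form of the remainder. By (\ref{K}) and (\ref{gen}), $\partial_\theta A_{m+1}(\theta)$ is a finite sum of terms
\begin{equation}\label{mono}
w(\theta)\,\nabla_\sft^{j_0}\psi\,\prod_{a=1}^k\nabla_\sft^{j_a}T_a[\sft^{\otimes2}]\,\prod_{b=1}^l\nabla_\sft^{i_b}X[\sfs],
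\qquad T_a\in\{Q,V\},
\end{equation}
where $j_0\ge0$, the other indices are positive, and all the indices add up to $m+1$. The degree of (\ref{mono}) in $\sft$ is $N=m+1+2k$. The coefficient $w$ is the derivative of a polynomial divisible by $(1-\theta)^{m+1+k}$. Consequently,
\begin{equation}\label{count}
|w(\theta)|\,(1-\theta)^{-N/2}\le c_m(1-\theta)^{(m-1)/2},
\end{equation}
and the right-hand side is integrable for every $m\ge0$.

\begin{rem}
The form of (\ref{gen}) was suggested by the change of variables formula for the flow of a vector field on Wiener space \cite{Cr}. No flow is needed in the proof.
\end{rem}

\section{Error bound for measurable functions}\label{sec:bound}

Let $P(\sft)$ be a homogeneous polynomial of degree $N$, and let $S$ be a positive definite matrix. We denote by $|P|_S$ the Euclidean norm of the symmetric tensor that represents $P(S^{-1/2}\sft)$. Since symmetrization is an orthogonal projection, $|P_1P_2|_S\le|P_1|_S|P_2|_S$.

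\begin{lem}\label{lem:gauss}
If $C\ge\kappa S$ with $\kappa>0$, then for $y\in\bbR^d$ and $f\in C_c^\infty(\bbR^d)$,
\[
\big|E[P(\partial)f(y+C^{1/2}\zeta)]\big|\le\sqrt{N!}\;\kappa^{-N/2}\,|P|_S\,\big\|f(y+C^{1/2}\zeta)\big\|_2 .
\]
For $|f|\le(1+|\cdot|)^\gamma$, the last norm is at most $c_\gamma(1+|y|+\sqrt{\mathrm{tr}\,C})^\gamma$.
\end{lem}
\begin{proof}
Realize $C^{1/2}\zeta$ as $(\kappa S)^{1/2}\zeta_1+(C-\kappa S)^{1/2}\zeta_2$ with independent standard normal vectors. Write $P((\kappa S)^{-1/2}\sft)=\sum p_\alpha\sft^\alpha$. Integration by parts in $\zeta_1$ replaces $P(\partial)$ by multiplication by $\sum p_\alpha H_\alpha(\zeta_1)$, where the $H_\alpha$ are the Hermite polynomials. The second moment of this factor is $\sum\alpha!\,p_\alpha^2=N!\,\kappa^{-N}|P|_S^2$, and the Schwarz inequality gives the first claim. The second follows from $\|\,|C^{1/2}\zeta|\,\|_p\le c_p\sqrt{\mathrm{tr}\,C}$.
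\end{proof}

In the rest of this section $d_1=0$. Given a random positive definite matrix $S$, which need not be differentiable, set
\[
\mathsf p_j=|\nabla_\sft^j\psi|_S,\qquad
\mathsf k_j=\big|\nabla_\sft^jQ[\sft^{\otimes2}]\big|_S+\big|\nabla_\sft^jV[\sft^{\otimes2}]\big|_S,
\]
and $\Theta=1+|M|+|W|+(|\mathrm{tr}\,\Gamma|+|\mathrm{tr}\,\Gamma'|)^{1/2}$.

\begin{thm}\label{thm:bound}
Suppose that $M,W\in\bbD_u^{m+2}$, that $\psi\in\bbD_u^{m+1}$, and that $\Gamma\ge S$ and $\Gamma'\ge S$ on $\Omega_\psi$. Then
\[
\tv{\cL_\psi(Z)-\textstyle\sum_{k=0}^m\nu[A_k(0);W,\Gamma]}_\gamma
\le c_{m,\gamma}\sum E\big[\Theta^\gamma\,\mathsf p_{j_0}\mathsf k_{j_1}\cdots\mathsf k_{j_k}\big].
\]
The sum runs over $k\ge0$, $j_0\ge0$ and $j_1,\dots,j_k\ge1$ with $j_0+\dots+j_k=m+1$. The constant depends only on $m$ and $\gamma$.
\end{thm}
\begin{proof}
By (\ref{Ctheta}), $C_\theta\ge(1-\theta)S$ on $\Omega_\psi$. Apply Lemma \ref{lem:gauss} with $\kappa=1-\theta$, conditionally on $\mathcal F$, to each term (\ref{mono}) of the remainder in Proposition \ref{prop:int}. Then integrate in $\theta$ by means of (\ref{count}).
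\end{proof}

The case of order zero takes a particularly simple form.

\begin{cor}
If $M\in\bbD_u^2$ and $Q>0$ a.s., then, in every dimension,
\[
\sup_{A}\big|P[M\in A]-P[Q^{1/2}\zeta\in A]\big|\le E\big|\nabla_\sft Q[\sft^{\otimes2}]\big|_Q ,
\]
where $A$ ranges over the Borel sets.
\end{cor}
\begin{proof}
Take $W=0$, $\psi=1$ and $m=0$. Then $C_\theta=(1-\theta^2)Q$ and $-\partial_\theta A_1=\frac12(1-\theta^2)\nabla_\sft Q[\sft^{\otimes2}]$. The left-hand side is half of the norm $\tv{\cdot}_0$ of the difference of the laws. Lemma \ref{lem:gauss} thus gives the inequality with the constant $\frac{\sqrt6}{4}\int_0^1(1-\theta^2)^{-1/2}d\theta=\sqrt6\,\pi/8<1$.
\end{proof}

\section{Asymptotic expansion of arbitrary order}\label{sec:main}
\subsection{Random symbols}

We now consider sequences $Z_n=M_n+W_n$, $M_n=\delta(u_n)$ and $X_n$, and positive numbers $r_n\to0$. The objects of Section \ref{sec:int} receive the index $n$, except that $\nabla$ always refers to $u_n$. The perturbation written $W_n+r_nN_n$ in \cite{NY} is our $W_n$.

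The limit is described by random vectors $W_\infty$, $X_\infty$ and a nonnegative random matrix $G$. Put
\[
\nu_\infty[\varsigma]=\nu[\varsigma;W_\infty,G,X_\infty],\qquad
\Psi=\exp\big(W_\infty[\sft]+\tfrac12G[\sft^{\otimes2}]+X_\infty[\sfs]\big).
\]
Under sufficient regularity, $\nu_\infty[\varsigma]$ has the density written $E[\varsigma(\partial_z,\partial_x)^*\{\phi(z;W_\infty,G)\delta_x(X_\infty)\}]$ in \cite{Y13,NY}. Let
\[
\Delta_n=(W_n-W_\infty)[\sft]+\tfrac12(\Gamma_n-G)[\sft^{\otimes2}]+(X_n-X_\infty)[\sfs].
\]
The symbols $\mS_{k,n}$ of the expansion are defined by
\begin{equation}\label{symb}
\sum_{k\ge0}h^k\mS_{k,n}=\exp\bigg(h\Delta_n+\sum_{j\ge1}h^j\Big\{\frac{j+1}{(j+2)!}\nabla_\sft^jQ_n[\sft^{\otimes2}]
+\frac{\nabla_\sft^jV_n[\sft^{\otimes2}]}{(j+1)!}+\frac{\nabla_\sft^jX_n[\sfs]}{j!}\Big\}\bigg).
\end{equation}
The expression in braces is $K_{j,n}(0)$. For example, if $d_1=0$ and $W_n=W_\infty=0$, then
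\[
\mS_{1,n}=\tfrac12(Q_n-G)[\sft^{\otimes2}]+\tfrac13\nabla_\sft Q_n[\sft^{\otimes2}],\qquad
\mS_{2,n}=\tfrac12\mS_{1,n}^2+\tfrac18\nabla_\sft^2Q_n[\sft^{\otimes2}].
\]
Up to normalization, the two terms of $\mS_{1,n}$ are the quasi tangent and the quasi torsion of \cite{NY}.

Let $\mA_{k,n}$ be the coefficient of $h^k$ in (\ref{symb}) when the term $h\Delta_n$ is deleted. For $\tau\in[0,1]$, let $(W^\tau,\Gamma^\tau,X^\tau)=(1-\tau)(W_\infty,G,X_\infty)+\tau(W_n,\Gamma_n,X_n)$. Suppose that $F$ is a bounded random variable and that $\Gamma_n\ge0$ on $\{F\ne0\}$. Taylor's formula for $\Psi e^{\tau\Delta_n}$ gives
\begin{align}\label{taylor}
\sum_{k=0}^m\nu[F\mA_{k,n};W_n,\Gamma_n,X_n]={}&\sum_{k=0}^m\nu_\infty[F\mS_{k,n}]\nonumber\\
&+\sum_{k=0}^m\int_0^1\frac{(1-\tau)^{m-k}}{(m-k)!}\,\nu[F\mA_{k,n}\Delta_n^{m+1-k};W^\tau,\Gamma^\tau,X^\tau]\,d\tau .
\end{align}

\subsection{Expansion without a reference variable}

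Let $d_1=0$. We consider the following condition.

\begin{description}
\item[{[U$_m$]}] $M_n,W_n\in\bbD^{m+2}_{u_n}$ and $W_\infty,G\in L^{\infty-}$. For every $p>1$,
\begin{gather*}
\|Q_n-G\|_p+\|V_n\|_p+\|W_n-W_\infty\|_p=O(r_n),\\
\|\nabla^jQ_n\|_p+\|\nabla^jV_n\|_p=O(r_n^j)\qquad(1\le j\le m+1).
\end{gather*}
\end{description}

This involves no uniform bound on $u_n$ and no derivative of $G$. Let $\lambda$ be the minimum of $1$ and the smallest eigenvalue of $G$, and put
\[
\varrho_n=\min(1,r_n\lambda^{-3/2}),\qquad
\nu_{m,n}=\nu_\infty\Big[1+1_{\{\lambda\ge r_n^{2/3}\}}\sum_{k=1}^m\mS_{k,n}\Big].
\]

\begin{thm}\label{thm:main}
Under $[\mathrm U_m]$, for every $\gamma\ge0$ and $p>1$,
\begin{equation}\label{general}
\tv{\cL(Z_n)-\nu_{m,n}}_\gamma=O\big(\|\varrho_n^{m+1}\|_p\big).
\end{equation}
If $E[\lambda^{-q}]<\infty$ for some $q>0$, then
\begin{equation}\label{rates}
\tv{\cL(Z_n)-\nu_{m,n}}_\gamma=
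\begin{cases}O(r_n^{m+1})&\text{if }q>3(m+1)/2,\\
O(r_n^{2q/3-\eta})\ \text{ for every }\eta>0&\text{if }q\le3(m+1)/2.\end{cases}
\end{equation}
When $q>3m/2$, (\ref{rates}) remains true without the indicator in $\nu_{m,n}$.
\end{thm}
\begin{proof}
We write $\Lambda$ for nonnegative variables, changing from line to line, that are bounded in every $L^p$ uniformly in $n$. By (\ref{dual}), $E[(M_n^i)^{2k}]=(2k-1)E[(M_n^i)^{2k-2}Q_n^{ii}]$. Hence $\|M_n^i\|_{2k}^2\le(2k-1)\|Q^{ii}_n\|_k$, and $\Theta\le\Lambda$. By H\"older's inequality, (\ref{general}) follows if every error is bounded by $E[\Lambda\varrho_n^{m+1}]$.

Put $\ep=r_n^{2/3}$, which we may assume is at most $1/4$, and
\[
\Omega_n=\{\lambda\ge4\ep,\ |\Gamma_n-G|\le\ep,\ |\Gamma_n'-G|\le\ep\}.
\]
On $\{\lambda<4\ep\}$ we have $\varrho_n\ge1/8$. Also $((|\Gamma_n-G|+|\Gamma'_n-G|)/\ep)^{3(m+1)}\le\Lambda r_n^{m+1}$, and $r_n\le\varrho_n$. Therefore
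\begin{equation}\label{bad}
1_{\Omega_n^c}\le\Lambda\varrho_n^{m+1}.
\end{equation}
Mollify the indicator of the set of pairs of symmetric matrices that are both $\ge2I$. This gives a smooth $[0,1]$-valued function $\chi$ with bounded derivatives, supported where both matrices are $\ge I$, and equal to $1$ near the set where both are $\ge3I$. Let $\psi=\chi(\Gamma_n/\ep,\Gamma'_n/\ep)$. Take $S=\frac34\lambda I$ on $\Omega_n$ and $S=\ep I$ elsewhere. Then $\Gamma_n\ge S$ and $\Gamma'_n\ge S$ on $\Omega_\psi$.

On $\Omega_n$ we have $\psi=1$ and $\nabla^j\psi=0$ for $j\ge1$, so that $A_k(0)=\mA_{k,n}$. Moreover,
\begin{equation}\label{good}
\mathsf k_j\le\Lambda r_n^j\lambda^{-(j+2)/2}\le\Lambda\varrho_n^j\qquad(j\ge1).
\end{equation}
Outside $\Omega_n$, the chain rule gives $|\nabla^j\psi|\le\Lambda r_n^j\ep^{-j}$. Hence $\mathsf p_j\le\Lambda r_n^j\ep^{-3j/2}=\Lambda$ there, and likewise $\mathsf k_j\le\Lambda$. By (\ref{bad}) and (\ref{good}), the right-hand side in Theorem \ref{thm:bound} is at most $E[\Lambda\varrho_n^{m+1}]$. By (\ref{bad}) and Lemma \ref{lem:gauss}, the same bound holds for $\cL_{1-\psi}(Z_n)$ and for $\nu[1_{\Omega_n^c}A_k(0);W_n,\Gamma_n]$.

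What is left is the left-hand side of (\ref{taylor}) with $F=1_{\Omega_n}$. On $\Omega_n$ we have $\Gamma^\tau\ge S$, and both homogeneous components of $\Delta_n$ have norm $|\cdot|_S$ at most $\Lambda r_n\lambda^{-1}\le\Lambda\varrho_n$. By (\ref{good}) and Lemma \ref{lem:gauss}, the integrals in (\ref{taylor}) are bounded by $E[\Lambda\varrho_n^{m+1}]$.

On $\{\lambda>0\}$, the homogeneous components of $\mS_{k,n}$ have norm $|\cdot|_{\lambda I}$ at most $\Lambda(r_n\lambda^{-3/2})^k$. So, for any event $\Omega'\subset\{\lambda>0\}$,
\begin{equation}\label{size}
\tv{\nu_\infty[1_{\Omega'}\mS_{k,n}]}_\gamma\le E\big[\Lambda\,1_{\Omega'}(r_n\lambda^{-3/2})^k\big].
\end{equation}
In view of (\ref{bad}), we may thus replace $1_{\Omega_n}$ by $1_{\{\lambda\ge\ep\}}$ in the terms with $k\ge1$, and by $1$ in the term with $k=0$. This proves (\ref{general}).

If $0<b\le m+1$ and $b<2q/3$, then $\varrho_n^{m+1}\le(r_n\lambda^{-3/2})^b$, which is $O(r_n^b)$ in $L^p$ for $p$ close to $1$. This gives (\ref{rates}). Finally, let $q>3m/2$. With $\Omega'=\{\lambda<\ep\}$ and $k\le m$, the bound (\ref{size}) is $O(r_n^b)$ for every $b\in[m,2q/3)$. The last assertion follows.
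\end{proof}

\subsection{Optimality}

The exponent $m+1$ in (\ref{rates}) is already attained when $M_n\sim N(0,1+r_n)$, $u_n$ is deterministic and $G=1$. The other exponent is also the best possible.

\begin{thm}\label{thm:sharp}
Let $m\ge0$, $q>0$ and $\eta>0$. There is an example with $d=1$, $W_n=W_\infty=0$ and $Q_n=G$, in which $[\mathrm U_k]$ holds for every $k$, $E[G^{-q}]<\infty$, and
\[
\tv{\cL(M_n)-\nu_{m,n}}_0\ge r_n^{2q/3+\eta}\qquad\text{for all large }n.
\]
\end{thm}
\begin{proof}
Let $(e_n)_{n\ge0}$ be an orthonormal basis of $\HH$, and let $g_n=\mathbb W(e_n)$. Fix a small $\beta\in(0,2/3)$, and put
\[
r_n=2^{-n},\qquad\ep_n=r_n^{2/3-\beta},\qquad b_n=r_n\ep_n^{-3/2}=r_n^{3\beta/2}\qquad(n\ge1).
\]
Choose disjoint events $E_n\in\sigma(g_0)$ with $P[E_n]=\ep_n^q/(2n^2)$. Take $\omega\in C_c^\infty(\bbR)$ with $|\omega|\le1/2$ and $\omega(y)=y$ for $|y|\le1/4$. Define $U_n$ by $U_n(0)=U'_n(0)=0$ and $U_n''(y)=1+\omega(b_ny)$.

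Let $\tau_n$ be the increasing map such that $T_n=\tau_n(g_n)$ has a density proportional to $e^{-U_n}$. This density is at most $ce^{-y^2/4}$, uniformly in $n$. Near $\pm\infty$ it is a multiple of a translated standard normal density, so $\tau_n'\to1$ at $\pm\infty$. Thus $\tau_n$ is smooth, and $\tau'_n$ and $1/\tau'_n$ are bounded for each $n$. Logarithmic differentiation of the change of variables formula gives
\begin{equation}\label{transport}
x/\tau_n'(x)-(1/\tau_n')'(x)=U_n'(\tau_n(x)).
\end{equation}

Set $G=\ep_kU_k''(T_k)$ on $E_k$, and $G=1$ outside $\bigcup_kE_k$. Then $G$ is bounded and $E[G^{-q}]\le1+2^q\sum_k\ep_k^{-q}P[E_k]<\infty$. Let
\[
u_n=\big(1_{E_n}\sqrt{\ep_n}/\tau_n'(g_n)+1_{E_n^c}\sqrt G\big)e_n .
\]
The variables $1_{E_n}$ and $1_{E_n^c}G$ are bounded functions of $(g_k)_{k\ne n}$. Approximating them by smooth functions of these coordinates, we see that they lie in $\bbD^1_{u_n}$ and are annihilated by $\nabla$. Integration by parts in $g_n$ and (\ref{transport}) give $u_n\in\mathrm{Dom}\,\delta$ and
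\[
M_n=1_{E_n}\sqrt{\ep_n}\,U_n'(T_n)+1_{E_n^c}\sqrt G\,g_n .
\]
On $E_n$, $\nabla$ acts as $\sqrt{\ep_n}\,d/dT_n$. Hence
\[
Q_n=G,\qquad\nabla^jQ_n=1_{E_n}\,\ep_n^{1+j/2}\,b_n^j\,\omega^{(j)}(b_nT_n)\qquad(j\ge1).
\]
For $j=1$ this is bounded by a multiple of $r_n$. For $j\ge2$ it vanishes unless $|b_nT_n|>1/4$, and the probability of this event is smaller than any power of $r_n$. So $[\mathrm U_k]$ holds for all $k$.

On $E_n^c$, $M_n$ is conditionally $N(0,G)$ given $(g_k)_{k\neq n}$, and $\mS_{k,n}=0$ for $k\ge1$. On $E_n$, $\lambda\ge\ep_n/2\ge r_n^{2/3}$ for large $n$. Apply Theorem \ref{thm:bound} at order $m+1$, with $\psi=1_{E_n}$ and $S=\ep_n/2$. Since $\mathsf k_j\le c\,b_n^j$ and $\Delta_n=0$, we obtain
\[
\tv{\cL(M_n)-\nu_{m,n}-\nu_\infty[1_{E_n}\mS_{m+1,n}]}_0=O(P[E_n]b_n^{m+2}).
\]
Now take $\sft={\rm i}\ep_n^{-1/2}$. On $E_n$, $\mS_{m+1,n}$ is bounded by $c\,b_n^{m+1}$, and it equals $(-{\rm i}b_n/3)^{m+1}/(m+1)!$ when $|b_nT_n|\le1/4$. Moreover $e^{-3/4}\le\Psi\le1$ on $E_n$, and $T_n$ is independent of $E_n$. The Fourier transform of $\nu_\infty[1_{E_n}\mS_{m+1,n}]$ at this point therefore has modulus at least $c'P[E_n]b_n^{m+1}$ for large $n$, with $c'>0$. Since
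\[
P[E_n]b_n^{m+1}=(2n^2)^{-1}r_n^{2q/3+\beta(3(m+1)/2-q)},
\]
it remains to take $\beta$ small enough.
\end{proof}

\begin{rem}\label{rem:three}
Take $m=0$, $q<3/2$ and $\eta$ small. Then $r_n^{-1}\tv{\cL(M_n)-\nu_\infty[1]}_0\to\infty$. Hence no first-order expansion $\nu_\infty[1]+r_n\mu+o(r_n)$ holds in total variation, whatever the finite signed measure $\mu$. Corollary \ref{cor:first} gives such an expansion for $q>3/2$.
\end{rem}

\section{Joint expansion with a reference variable}\label{sec:joint}
\subsection{Expansion of arbitrary order}

Let $d_1\ge1$, and let $\sigma$ be the Malliavin covariance matrix of $X_\infty$. Some regularity of $X_\infty$ is unavoidable, as the example $X_\infty=0$, $X_n=r_n$ shows. We assume the following for every $p>1$.

\begin{description}
\item[{[R$_m$]}]
(i) $\|u_n\|_{m+3,p}+\|W_n\|_{m+2,p}+\|X_n\|_{m+2,p}=O(1)$, $\ G,W_\infty\in\bbD^{m+1,p}$ and $X_\infty\in\bbD^{m+2,p}$.

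(ii) $\|Q_n-G\|_{m,p}+\|V_n\|_{m,p}+\|W_n-W_\infty\|_{m,p}+\|X_n-X_\infty\|_{m+1,p}=O(r_n)$, and for $1\le j\le m+1$,
\[
\|\nabla^jQ_n\|_{m+1-j,p}+\|\nabla^jV_n\|_{m+1-j,p}+\|\nabla^jX_n\|_{m+2-j,p}=O(r_n^j).
\]

(iii) $G$ and $\sigma$ are a.s.\ invertible, and $G^{-1},\sigma^{-1}\in L^p$.
\end{description}

\begin{thm}\label{thm:joint}
Under $[\mathrm R_m]$, for every $\gamma\ge0$,
\[
\tv{\cL(Z_n,X_n)-\textstyle\sum_{k=0}^m\nu_\infty[\mS_{k,n}]}_\gamma=O(r_n^{m+1}).
\]
\end{thm}

The next lemma removes the derivatives in $x$ without increasing the singularity at $\theta=1$. We call a family of functionals \emph{$k$-bounded} if it is bounded in $\bbD^{k,p}$ for every $p>1$.

\begin{lem}\label{lem:ibp}
Suppose that $G^{-1}\in L^{\infty-}$. Consider a family of data consisting of a $0$-bounded triple $(Y,C,X)$ in $\bbD^{1,\infty}$, a number $\kappa\in(0,1]$, an event $\Omega_0$, and $(m+1)$-bounded $\HH$-valued functionals $v_1,\dots,v_{d_1}$. Suppose that on $\Omega_0$,
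\[
C\ge\tfrac{\kappa}{2}G,\qquad\langle DX^b,v_a\rangle_\HH=\delta_{ab},\qquad
\langle DY,v_a\rangle_\HH=\kappa y_a,\qquad\langle DC,v_a\rangle_\HH=\kappa y'_a,
\]
where $y_a$ and $y_a'$ are $m$-bounded. Let $\alpha,\beta$ be multi-indices with $|\beta|\le m+1$, and let $F\in\bbD^{|\beta|,\infty}$ vanish outside $\Omega_0$. Then, with a constant that is uniform over the family and independent of $F$,
\[
\tv{\nu[F\sft^\alpha\sfs^\beta;Y,C,X]}_\gamma\le c\,\kappa^{-|\alpha|/2}\|F\|_{|\beta|,2}.
\]
\end{lem}
\begin{proof}
We prove the bound with $\|F\|_{|\beta|,p}$ for every $p>1$, by induction on $|\beta|$. For $\beta=0$, use Lemma \ref{lem:gauss} conditionally on $\mathcal F$, with $S=G/2$, and then H\"older's inequality.

For the induction step, let $\ell=Y[\sft]+\frac12C[\sft^{\otimes2}]+X[\sfs]$, and modify the exponential as in Proposition \ref{prop:int}. The duality $E\langle De^\ell,Fv_a\rangle_\HH=E[e^\ell\delta(Fv_a)]$ reads
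\[
E[F\sfs_ae^\ell]=E\Big[\Big(\delta(Fv_a)-\kappa Fy_a[\sft]-\tfrac\kappa2Fy'_a[\sft^{\otimes2}]\Big)e^\ell\Big].
\]
The new coefficients vanish outside $\Omega_0$, because $\delta(Fv_a)=F\delta(v_a)-\langle DF,v_a\rangle_\HH$. Their norms in $\bbD^{|\beta|-1,p'}$ are at most $c\|F\|_{|\beta|,p}$ for $1<p'<p$. The degree in $\sft$ rises by at most two, and the factor $\kappa$ compensates for this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
\emph{Step 1: truncation.} By (i), $Z_n$ is $(m+2)$-bounded, and $Q_n$ and $V_n$ are $(m+1)$-bounded. Put $\check Z=(Z_n,X_n)$ and $\check u=(u_n,DX_\infty)$, and let $J=(\langle D\check Z^a,\check u^b\rangle_\HH)_{a,b}$. This matrix has blocks of sizes $d$ and $d_1$.

Form $J_0$ from $J$ as follows. In the upper left block, replace the symmetric part $\Gamma'_n$ by $G$. Replace the lower left block by $0$ and the lower right block by $\sigma$. The inverse of a matrix with symmetric part $G$ has operator norm at most $|G^{-1}|$. Since $J_0$ is block triangular, $J_0^{-1}$ is $0$-bounded by (iii). It is then $(m+1)$-bounded, by the formula for the derivative of an inverse, and so are $G^{-1}$ and $\sigma^{-1}$. Define
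\begin{gather*}
R=J_0^{-1}(J-J_0),\qquad R'=\sigma^{-1}\big(\langle D(X_n^a-X_\infty^a),DX_\infty^b\rangle_\HH\big)_{a,b},\\
\xi_n=|G^{-1}|^2\big(|\Gamma_n-G|^2+|\Gamma'_n-G|^2\big)+|R|^2+|R'|^2 .
\end{gather*}
These are $(m+1)$-bounded, and $\|\xi_n\|_p=O(r_n^2)$ for every $p$ by (ii). Let $\psi=\chi(\xi_n)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1/8]$ and equal to $0$ on $[1/4,\infty)$. Since $P[\xi_n\ge1/8]$ is smaller than any power of $r_n$, we have, for all $p$ and $N$,
\begin{equation}\label{psi}
\|1-\psi\|_{m+1,p}+\sum_{j=1}^{m+1}\|\nabla^j\psi\|_{m+1-j,p}=O(r_n^N).
\end{equation}
On $\Omega_0=\{\xi_n\le1/4\}\supset\Omega_\psi$ we have $\Gamma_n\ge G/2$, $\Gamma'_n\ge G/2$, $|R|\le1/2$ and $|R'|\le1/2$.

\emph{Step 2: vector fields.} In each dimension, let $\iota$ be a smooth compactly supported matrix function with $\iota(A)=(I+A)^{-1}$ for $|A|\le1/2$. Lemma \ref{lem:ibp} applies to the following three families.

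(a) The triples $(W_n+\theta M_n,C_\theta,X_n)$, $\theta\in[0,1)$, with $\kappa=1-\theta$ and
\[
v_a=\sum_b\check u^b\,\big(\iota(R)J_0^{-1}\big)_{b,d+a}.
\]
On $\Omega_0$ we have $\iota(R)J_0^{-1}=J^{-1}$, so $\langle DZ_n,v_a\rangle_\HH=0$ and $\langle DX_n^b,v_a\rangle_\HH=\delta_{ab}$. Since $W_n+\theta M_n=\theta Z_n+\kappa W_n$, we can take $y_a=\langle DW_n,v_a\rangle_\HH$. By (\ref{Ctheta}), we can take $y'_a=\langle D((1+\theta)Q_n+2V_n),v_a\rangle_\HH$.

(b) The triples $(W^\tau,\Gamma^\tau,X^\tau)$, $\tau\in[0,1]$, with $\kappa=1$ and $v_a=\sum_bDX_\infty^b\,(\iota(\tau R')\sigma^{-1})_{ba}$.

(c) The triple $(W_\infty,G,X_\infty)$, with $\kappa=1$ and $v_a=\sum_bDX_\infty^b(\sigma^{-1})_{ba}$. In this case $\Omega_0$ is replaced by $\Omega$.

\emph{Step 3: size of the coefficients.} Give weight $j$ to $\nabla^j\psi$, $\nabla^jQ_n$, $\nabla^jV_n$ and $\nabla^jX_n$, and weight $1$ to each of the three terms of $\Delta_n$. Consider a product of such factors, with total weight $k\le m+1$ and degree $l$ in $\sfs$. Only the factors involving $X_n$ contribute to $l$. Each of them contributes one, and has weight at least one. So if a factor has weight $j$, then $l\le m+2-j$ when that factor involves $X_n$, and $l\le m+1-j$ otherwise. These are exactly the indices in (ii) and (\ref{psi}). Hence the coefficients of the product are $O(r_n^k)$ in $\bbD^{l,2}$. They are $O(r_n^N)$ for all $N$ if the product contains $1-\psi$ or a derivative of $\psi$.

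\emph{Step 4: conclusion.} By (\ref{psi}), $\cL_{1-\psi}(Z_n,X_n)$ is negligible. Apply Proposition \ref{prop:int}. By Step 3, Lemma \ref{lem:ibp} for family (a), and (\ref{count}), the remainder is $O(r_n^{m+1})$. The same family at $\theta=0$ allows us to replace $A_k(0)$ by $\psi\mA_{k,n}$. Next use (\ref{taylor}) with $F=\psi$. Its integrals are $O(r_n^{m+1})$ by family (b). Finally, $\nu_\infty[(1-\psi)\mS_{k,n}]$ is negligible by family (c).
\end{proof}

\subsection{The first-order formula}

Denote by $[\mathrm U_1^\circ]$ and $[\mathrm R_1^\circ]$ the conditions $[\mathrm U_1]$ and $[\mathrm R_1]$ in which the bound $O(r_n^2)$ for $j=2$ is relaxed to $o(r_n)$.

\begin{cor}\label{cor:first}
Assume one of the following:
\begin{itemize}
\item[\rm(a)] $[\mathrm R_1^\circ]$ holds;
\item[\rm(b)] $d_1=0$, $[\mathrm U_1^\circ]$ holds, and $E[\lambda^{-q}]<\infty$ for some $q>3$;
\item[\rm(c)] $d_1=0$, $[\mathrm U_1]$ holds, and $E[\lambda^{-q}]<\infty$ for some $q>3/2$.
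\end{itemize}
Let $\mS$ be a random symbol such that $r_n^{-1}E[\Psi\mS_{1,n}]\to E[\Psi\mS]$ for all purely imaginary $\sft$ and $\sfs$. Then, for every $\gamma\ge0$,
\[
\tv{\cL(Z_n,X_n)-\nu_\infty[1+r_n\mS]}_\gamma=o(r_n).
\]
\end{cor}
\begin{proof}
We first prove the claim with $\mS_{1,n}$ in place of $r_n\mS$. In case (c) this is Theorem \ref{thm:main}. In cases (a) and (b), a diagonal argument over integer $p$ gives a sequence $\epsilon_n\to0$, with $\epsilon_n\ge r_n$, such that the quantities with $j=2$ are $O(\epsilon_nr_n)$ for every $p$. Then $[\mathrm R_1]$ or $[\mathrm U_1]$ holds with the rate $(\epsilon_nr_n)^{1/2}$. Theorem \ref{thm:joint} or Theorem \ref{thm:main} gives the error $O(\epsilon_nr_n)$.

It remains to show that $\mu_n=r_n^{-1}\nu_\infty[\mS_{1,n}]$ converges to $\nu_\infty[\mS]$ in the norm $\tv{\cdot}_\gamma$. The Fourier transforms converge pointwise, so relative compactness suffices.

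In case (a), apply Lemma \ref{lem:ibp} for the triple $(W_\infty,G,X_\infty)$ to $\mS_{1,n}$, $\sft_i\mS_{1,n}$ and $\sfs_a\mS_{1,n}$. It shows that $\mu_n$ and its first derivatives are bounded in $\tv{\cdot}_{\gamma+1}$. The Kolmogorov--Riesz criterion gives relative compactness. In cases (b) and (c), the same argument with Lemma \ref{lem:gauss} applies to $r_n^{-1}\nu_\infty[1_{\{\lambda\ge b\}}\mS_{1,n}]$ for each $b>0$. By (\ref{size}) and $q>3/2$, the complementary part tends to zero as $b\downarrow0$, uniformly in $n$.
\end{proof}

\begin{rem}
Conditions [C] and [C$^\natural$] of \cite[Section 7]{NY} each imply the hypotheses of Corollary \ref{cor:first}(a). Indeed, in the notation of that paper, $Q_n-G=G_n^{(2)}$ and $\nabla G=G_n^{(3)}$. Hence
\[
\nabla Q_n=\nabla G_n^{(2)}+G_n^{(3)},\qquad\nabla^2Q_n=\nabla^2G_n^{(2)}+\nabla G_n^{(3)} .
\]
Parts (i) and (ii) of those conditions thus give parts (i) and (ii) of $[\mathrm R_1^\circ]$, and they also give $\nabla V_n=o(r_n)$. The symbol $r_n^{-1}\mS_{1,n}$ is the sum of the eight symbols indexed by $n$ in \cite{NY}, plus the negligible term $(2r_n)^{-1}\nabla_\sft V_n[\sft^{\otimes2}]$. So their part (iii) gives the convergence that we require. Finally, their part (iv) implies $[\mathrm R_1]$(iii), as is remarked in \cite{NY}: the Malliavin determinant appearing there is at most $\det\sigma$ times a variable bounded in every $L^p$.

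In the same way, Condition [D] of \cite{NY} implies the hypotheses of Corollary \ref{cor:first}(b). In this case the non-degeneracy of $M_n$ and all Sobolev bounds are simply dropped.
\end{rem}

\section{Weighted quadratic variation of a fractional Brownian motion}\label{sec:fbm}

Let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst index $H\in(1/4,3/4)$. Call a smooth function \emph{admissible} if it and all its derivatives grow at most exponentially. For an admissible $a$ and $t_j=j/n$, consider
\[
Z_n=n^{2H-1/2}\sum_{j=1}^na(B_{t_{j-1}})\big((B_{t_j}-B_{t_{j-1}})^2-n^{-2H}\big),\qquad
G=2\sum_{k\in\mathbb Z}\rho(k)^2\int_0^1a(B_t)^2dt,
\]
where $\rho(k)=\frac12(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H})$. Put $e_j=n^H1_{[t_{j-1},t_j)}$, $g_j=B(e_j)$, $a_j=a(B_{t_{j-1}})$ and $\partial_j=\langle D\,\cdot,e_j\rangle_\HH$. As in \cite[Section 6]{NY}, we have $Z_n=\delta(u_n)+W_n$ with
\[
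u_n=n^{-1/2}\sum_ja_jg_je_j,\qquad W_n=n^{-1/2}\sum_jg_j\partial_ja_j .
\]
We take $W_\infty=0$ and $X_n=X_\infty$, where each component of $X_\infty$ has the form $b(B_t)$ or $\int_0^1b(B_t)dt$ with $b$ admissible.

\begin{thm}\label{thm:fbm}
Suppose that $a(0)\ne0$ and, if $d_1\ge1$, that $\sigma^{-1}\in L^{\infty-}$. Let $r_n=n^{|2H-1|-1/2}$. Then, for every $m\ge0$ and $\gamma\ge0$,
\[
\tv{\cL(Z_n,X_\infty)-\textstyle\sum_{k=0}^m\nu_\infty[\mS_{k,n}]}_\gamma=O(r_n^{m+1}).
\]
\end{thm}

For $m=0$, this gives in total variation the rate obtained in \cite{NNP} for test functions in $C_b^5$. The first-order symbols are computed in \cite{NY}.

The proof follows the idea of \cite{Y21,YY} of finding classes of functionals on which $\nabla$ acts in a controlled way. Two classes suffice here. Let $\vartheta=n^{-\min(H,1-H)}$, so that $r_n=\sqrt n\,\vartheta^2$, and let $\rho_{ij}=\rho(i-j)=\langle e_i,e_j\rangle_\HH$. The covariance of $B$ and the bound $|\rho(k)|\le c(1+|k|)^{2H-2}$ give
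\begin{equation}\label{cov}
|\partial_jB_t|\le c\vartheta,\qquad\sum_{j=1}^n|\rho_{ij}|\le cn\vartheta^2,\qquad\sum_{j=1}^n\rho_{ij}^2\le c .
\end{equation}
(For $H=1/2$, use $\rho(k)=0$ for $k\neq0$.)

An array of functionals $F$, indexed by $n$ and possibly by further indices, belongs to $\cA$ if $\vartheta^{-k}\|\partial_{j_1}\cdots\partial_{j_k}F\|_{l,p}$ is bounded uniformly in all the indices, for each $k,l\ge0$ and $p>1$. This class is stable under products, under $\vartheta^{-1}\partial_j$, and under deterministic linear combinations with bounded $\ell^1$ norm. By (\ref{cov}), it contains $a_j$ and the components of $X_\infty$. Let $\cB$ consist of the finite sums of sequences
\begin{equation}\label{classB}
n^{-1/2}\sum_{i,j}\kappa_{ij}F_{ij}(g_ig_j-\rho_{ij}),
\end{equation}
where $(F_{ij})\in\cA$ and the $\kappa_{ij}\ge0$ are deterministic, with uniformly bounded row and column sums. Note that $Z_n\in\cB$.

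\begin{lem}\label{lem:classes}
{\rm(a)} If $(F_j)\in\cA$, then $L(F):=(n\vartheta)^{-1}\sum_jF_jg_j\in\cA$. Moreover, $\nabla\cA\subset r_n\cA$.

{\rm(b)} The elements of $\cB$ are bounded in every $\bbD^{l,p}$, and $\nabla\cB\subset\cA+r_n\cB$.
\end{lem}
\begin{proof}
(a) We have $|D^l\sum_jF_je_j|^2=\sum_{i,j}\rho_{ij}\langle D^lF_i,D^lF_j\rangle$. Minkowski's inequality and (\ref{cov}) give
\begin{equation}\label{lin}
\Big\|\sum_jF_je_j\Big\|_{l,p}=O(n\vartheta).
\end{equation}
Since $\sum F_jg_j=\delta(\sum F_je_j)+\sum\partial_jF_j$, all Sobolev norms of $L(F)$ are bounded. The identity
\[
\vartheta^{-1}\partial_iL(F)=L(\vartheta^{-1}\partial_iF)+(n\vartheta^2)^{-1}\sum_j\rho_{ij}F_j
\]
then gives $L(F)\in\cA$, by induction on the number of derivatives $\partial_i$. For $F\in\cA$ we have $\nabla F=r_nL((a_j\vartheta^{-1}\partial_jF)_j)$, which proves the second claim.

(b) Insert into (\ref{classB}) the identity
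\[
F_{ij}(g_ig_j-\rho_{ij})=\delta^2(F_{ij}\,e_i\otimes e_j)+\delta(\partial_jF_{ij}\,e_i)+g_j\partial_iF_{ij}.
\]
By (\ref{lin}) and (a), the last two terms contribute $O(r_n)$ in every Sobolev norm. For the first term, the square of any Sobolev norm of the kernel is at most a multiple of
\begin{equation}\label{quad}
\frac1n\sum_{i,j,k,l}\kappa_{ij}\kappa_{kl}|\rho_{ik}\rho_{jl}|\le\frac1n\sum_{i,j,k,l}\kappa_{ij}\kappa_{kl}(\rho_{ik}^2+\rho_{jl}^2)=O(1).
\end{equation}
This proves boundedness.

Now apply $\nabla$ to (\ref{classB}). When it falls on $F_{ij}$, the result is in $r_n\cB$ by (a). When it falls on $g_j$, we use $\nabla g_j=n^{-1/2}\sum_l\rho_{jl}a_lg_l$ and obtain
\begin{equation}\label{split}
\frac1n\sum_{i,j,l}\kappa_{ij}\rho_{jl}F_{ij}a_l\,(g_ig_l-\rho_{il})+\frac1n\sum_{i,j,l}\kappa_{ij}\rho_{jl}\rho_{il}F_{ij}a_l .
\end{equation}
The kernel $(n\vartheta^2)^{-1}\sum_j\kappa_{ij}|\rho_{jl}|$ has bounded row and column sums, so the first sum is in $r_n\cB$. The second is in $\cA$, because $\sum_l|\rho_{jl}\rho_{il}|\le c$. The factor $g_i$ is treated in the same way.
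\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
By Lemma \ref{lem:classes}, $W_n\in r_n\cA$, $\nabla^jX_\infty\in r_n^j\cA$, and $\nabla^{j+1}Z_n\in r_n^j\cA+r_n^{j+1}\cB$ for all $j\ge0$. Since $V_n=\nabla W_n$ and $Q_n=\nabla Z_n-V_n$, this gives all the bounds in $[\mathrm R_m]$(ii) except the one on $Q_n-G$. Also,
\[
u_n=\delta\Big(n^{-1/2}\sum_ja_j\,e_j\otimes e_j\Big)+n^{-1/2}\sum_j(\partial_ja_j)e_j
\]
is bounded in every Sobolev norm, by (\ref{quad}) and (\ref{lin}). So $[\mathrm R_m]$(i) holds.

By (\ref{split}), $Q_n=\frac2n\sum_{i,j}a_ia_j\rho_{ij}^2+O(r_n)$ in every Sobolev norm. Write $r_n=n^{-\beta}$, and note that $\beta\le H$ and $4H+\beta<3$. We have $\|a(B_s)-a(B_t)\|_{l,p}\le c|s-t|^\beta$. Replace $a_ia_j$ by $n\int_{t_{i-1}}^{t_i}a(B_t)^2dt$, and then extend the sum over $j$ to $\mathbb Z$. Each of these operations costs at most a multiple of
\[
n^{-\beta}\sum_{k\in\mathbb Z}(1+|k|)^\beta\rho(k)^2=O(r_n).
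\]
Hence $\|Q_n-G\|_{l,p}=O(r_n)$.

Since $a(0)\ne0$, there is $c>0$ such that $P[G<c\,t]\le P[\sup_{s\le t}|B_s|>c]$ for $t\le1$. By self-similarity this is $O(t^N)$ for every $N$, so $G^{-1}\in L^{\infty-}$. We conclude by Theorem \ref{thm:joint}, or by Theorem \ref{thm:main} if $d_1=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{C} Celli, L.: Optimal non-asymptotic Edgeworth expansions for multivariate neural network outputs. arXiv:2605.24072 (2026)
\bibitem{Cr} Cruzeiro, A.B.: \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non-lin\'eaires. J. Funct. Anal. 54, 206--227 (1983)
\bibitem{G} G\"otze, F.: On the rate of convergence in the multivariate CLT. Ann. Probab. 19, 724--739 (1991)
\bibitem{M} Mansanarez, P.: Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528 (2026)
\bibitem{MPS} Mansanarez, P., Poly, G., Swan, Y.: Edgeworth expansion on Wiener chaos. arXiv:2510.14002 (2025)
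\bibitem{NN} Nourdin, I., Nualart, D.: Central limit theorems for multiple Skorohod integrals. J. Theoret. Probab. 23, 39--64 (2010)
\bibitem{NNP} Nourdin, I., Nualart, D., Peccati, G.: Quantitative stable limit theorems on the Wiener space. Ann. Probab. 44, 1--41 (2016)
\bibitem{Nu} Nualart, D.: The Malliavin Calculus and Related Topics, 2nd edn. Springer, Berlin (2006)
\bibitem{NY} Nualart, D., Yoshida, N.: Asymptotic expansion of Skorohod integrals. Electron. J. Probab. 24 (2019). Section and condition labels refer to arXiv:1801.00120v1
\bibitem{NZ} Nualart, D., Zhou, H.: Total variation estimates in the Breuer--Major theorem. arXiv:1807.09707 (2018)
\bibitem{PY} Podolskij, M., Yoshida, N.: Edgeworth expansion for functionals of continuous diffusion processes. Ann. Appl. Probab. 26 (2016)
\bibitem{PR} Pratelli, L., Rigo, P.: Total variation bounds for Gaussian functionals. Stochastic Process. Appl. 129 (2019)
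\bibitem{TY} Tudor, C.A., Yoshida, N.: High order asymptotic expansion for Wiener functionals. arXiv:1909.09019 (2019)
\bibitem{Ya} Yamagishi, H.: Asymptotic expansion of the weighted power variation with second order differences of a stochastic differential equation driven by fBm. arXiv:2407.03039 (2024)
\bibitem{YY} Yamagishi, H., Yoshida, N.: Order estimate of functionals related to fractional Brownian motion and asymptotic expansion of the quadratic variation of fractional stochastic differential equation. arXiv:2206.00323 (2022)
\bibitem{Y13} Yoshida, N.: Martingale expansion in mixed normal limit. Stochastic Process. Appl. 123, 887--933 (2013)
\bibitem{Y21} Yoshida, N.: Asymptotic expansion of a variation with anticipative weights. arXiv:2101.00089 (2021)
\end{thebibliography}
\end{document}
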